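\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}

\title{Symmetric vs non-symmetric convex bodies in lattice coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C17, 11H31, 52B20}
\keywords{Lattice covering, star number, difference body, empty simplex}

\begin{document}

\begin{abstract}
Erd\H{o}s and Rogers proved that a lattice covering of $\R^n$ by a centrally symmetric convex body has star number at least $2^{n+1}-1$. We show that this bound holds for arbitrary convex bodies if and only if $n\le 4$. Moreover, we prove that it fails by an exponential factor: there is $c<2$ such that, for all large $n$, some convex polytope gives a lattice covering of $\R^n$ with star number at most $c^n$.
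\end{abstract}

\maketitle

\section*{Introduction}

Let $K\subseteq\R^n$ be a convex body, i.e.\ a compact convex set with non-empty interior, and let $\Lambda$ be a lattice of rank $n$. If $K+\Lambda=\R^n$, the pair $(K,\Lambda)$ is called a lattice covering. Its star number is the number of translates $K+v$, with $v\in\Lambda$, which meet $K$, including $K$ itself. In other words, it is
\[
\st(K,\Lambda)=|(K-K)\cap\Lambda|.
\]
We denote by $\st(n)$ the least star number of a lattice covering of $\R^n$.

Lebesgue's brick-laying construction shows that $\st(n)\le 2^{n+1}-1$. In 1964 Erd\H{o}s and Rogers \cite[Theorem 1]{ER} proved that no smaller star number occurs when $K$ is centrally symmetric. They also conjectured the same lower bound for all coverings by closed sets of uniformly bounded diameter, as Boltyanskii had proved in the plane. Star numbers of non-symmetric bodies arise, for instance, in the work of Xue and Zong \cite{XZ} on the density of lattice coverings by simplices.

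The argument of Erd\H{o}s and Rogers, which goes back to Minkowski and Voronoi, is very short. Let $K=-K$ and $w\in\Lambda$. Since $w/2\in K+v$ for some $v\in\Lambda$, the vectors $\pm(w-2v)$ lie in $2K=K-K$. Thus each of the $2^n-1$ non-zero classes of $\Lambda/2\Lambda$ contributes two points. The symmetry of $K$ is essential in this argument.

In this paper we consider the case of their conjecture that is closest to their theorem: we keep the lattice and the convexity, and we drop only the symmetry. We determine all the dimensions in which the bound survives, namely
\[
\st(n)=2^{n+1}-1 \quad\Longleftrightarrow\quad n\le 4 .
\]
We also prove that $\st(n)\le c^n$ for some $c<2$ and all large $n$. Our examples are perturbations of Voronoi cells in which the two sides of certain slabs are moved by different amounts. This separates the cell from some of its neighbours without opening a hole. It may be worth noting that five is also the dimension in which Dutour Sikiri\'c and Garber \cite{DG} found new phenomena among periodic triangulations of $\Z^n$.

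The paper is organized as follows. Section 1 contains two general lemmas on lattice coverings. In Section 2 we prove the bound for $n\le4$, see Theorem \ref{low}, by counting lattice points in difference bodies of empty simplices. In Section 3 we exhibit a lattice covering of $\R^5$ with star number at most $61$ and we lift it to all higher dimensions, see Theorem \ref{five}. The exponential estimate is Theorem \ref{exponential} in Section 4. Some questions are collected in the last section. No proof relies on a computer.

\section{Preliminaries and small simplices}

Let $(K,\Lambda)$ be a lattice covering of $\R^n$ and set $D=K-K$. By an \emph{edge} of the covering we mean a pair $\pm v$ with $v\in (D\cap\Lambda)\setminus\{0\}$. If there are $E$ edges, then $\st(K,\Lambda)=2E+1$. Hence the bound of Erd\H{o}s and Rogers says that $E\ge 2^n-1$.

\begin{definition}\rm
A simplex $T$ with vertices in $\Lambda$ is \emph{small} if $T-T\subseteq D$. It is \emph{empty} if its only lattice points are its vertices.
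\end{definition}

Since $D$ is convex, $T$ is small as soon as the differences of its vertices lie in $D$. A small $d$-simplex gives $\binom{d+1}{2}$ distinct edges, and there are finitely many small simplices up to translation. The next lemma is the usual degree argument for the nerve of a covering. We write $\chi_T$ for the indicator function of $T$.

\begin{lemma}\label{degree}
There are integers $n_T$, indexed by the small $n$-simplices and invariant under translation by $\Lambda$, such that $\sum_T n_T\chi_T=1$ almost everywhere. In particular, the small $n$-simplices cover $\R^n$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that every lattice point at distance at most $\varepsilon$ from $D$ lies in $D$. Take a $\Lambda$-periodic triangulation of $\R^n$ whose simplices have diameter at most $\varepsilon$. For each vertex $x$ choose $\varphi(x)\in\Lambda$ with $x\in K+\varphi(x)$, in such a way that $\varphi(x+v)=\varphi(x)+v$ for $v\in\Lambda$. Extend $\varphi$ affinely on each simplex. If $x$ and $x'$ are vertices of the same simplex, then $\varphi(x)-\varphi(x')$ is within $\varepsilon$ of $D$, so it lies in $D$. Therefore every simplex on which $\varphi$ is injective is mapped onto a small $n$-simplex.

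The map $\varphi$ is at bounded distance from the identity, so it has degree one. It is then enough to define $n_T$ as the sum of the signs of the Jacobian of $\varphi$ on the simplices mapped onto $T$. The last assertion follows because the union of the small $n$-simplices is closed.
\end{proof}

The following lemma is a version of the brick-laying construction.

\begin{lemma}\label{bricks}
If $\vol(K-K)<(2^n+1)\det\Lambda$, then there is a lattice $\Lambda'\subseteq\R^{n+1}$ with $\det\Lambda'=\det\Lambda$ such that $(K\times[0,1],\Lambda')$ is a lattice covering and
\[
\st(K\times[0,1],\Lambda')\le\st(K,\Lambda)+2^{n+1}.
\]
\end{lemma}

\begin{proof}
The mean of $|D\cap(\Lambda+t)|$ over $t\in\R^n/\Lambda$ is $\vol(D)/\det\Lambda$. Hence there is $t$ for which $|D\cap(\Lambda+t)|\le2^n$. The lattice $\Lambda'=(\Lambda\times\{0\})+\Z(t,1)$ gives a covering, whose star number is $|D\cap\Lambda|+2|D\cap(\Lambda+t)|$.
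\end{proof}

Starting from $([0,1],\Z)$ and applying Lemma \ref{bricks} repeatedly, we recover the inequality $\st(n)\le2^{n+1}-1$.

\section{On the star number in dimension at most four}

We keep the notation of the previous section. We first show that in dimension four the edges cannot be concentrated in a hyperplane.

\begin{lemma}\label{hyperplane}
Let $n=4$ and let $H$ be a hyperplane spanned by vectors of $\Lambda$. Then at least six edges lie outside $H$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form with kernel $H$ and $\ell(\Lambda)=\Z$, and suppose that at most five edges lie outside $H$. If $\ell$ is not constant on any facet of a small $4$-simplex, then at least six of its edges lie outside $H$. So every small $4$-simplex is a pyramid whose base is parallel to $H$. Any two of them share a lateral edge, because each has four of the at most five available ones. Therefore all of them have the same height $h\ge1$ with respect to $\ell$.

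For $0<t<1$, integrate the identity of Lemma \ref{degree} over a fundamental domain of $\Lambda\cap H$ in the hyperplane $\ell=t$. The volume of a section of a pyramid is proportional to the cube of its distance from the apex. Thus there are constants $A$ and $B$ such that
\[
A\sum_{j=0}^{h-1}(j+t)^3+B\sum_{j=0}^{h-1}(j+1-t)^3=1
\]
for almost every $t$. The coefficient of $t^3$ gives $A=B$, and then the coefficient of $t^2$ gives $3Ah^2=0$. This is a contradiction.
\end{proof}

Let $T$ be an empty simplex with vertices $v_0,\dots,v_d$. We use the group that is classically attached to $T$, see for instance \cite{W,IS}:
\[
\Gamma=\Big\{c\in[0,1)^{d+1}\ \Big|\ \sum c_i\in\Z,\ \sum c_iv_i\in\Lambda\Big\},
\]
with addition modulo $\Z^{d+1}$. If $d=n$, its order is the index in $\Lambda$ of the lattice generated by the vectors $v_i-v_0$. The \emph{height} of $c$ is $\sum c_i$. Since $T$ is empty, no element has height one. Moreover, the heights of $c$ and $-c$ add up to the number of non-zero coordinates of $c$. Hence every $c\ne0$ has at least four non-zero coordinates.

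If $c$ has height two, we say that a pair $\{i,j\}$ with $i\ne j$ is \emph{heavy} for $c$ if $c_i+c_j\ge1$. In this case we set
\[
x(c,i,j)=\sum_k c_kv_k-v_i-v_j\in\Lambda.
\]
The coefficients of this vector add up to zero, and the positive ones add up to $2-c_i-c_j\le1$. Therefore $x(c,i,j)\in T-T$. Its coefficients are not all integers, so it is not a difference of vertices of $T$.

\begin{theorem}\label{low}
If $n\le4$, every lattice covering of $\R^n$ by a convex body has star number at least $2^{n+1}-1$. Hence $\st(n)=2^{n+1}-1$ for $n\le4$.
\end{theorem}

\begin{proof}
Suppose that there are at most $2^n-2$ edges. Then $D$ does not meet some class $w+2\Lambda$. By Lemma \ref{degree} the point $w/2$ lies in a small simplex. After subdividing it, we may assume that $w/2$ lies in a small empty simplex $T$, say $w/2=\sum\lambda_iv_i$ in barycentric coordinates. If all the numbers $2\lambda_i$ were integers, we would have $w=v_i+v_j\equiv v_i-v_j \pmod{2\Lambda}$ for some $i,j$, against the choice of $w$. Hence their fractional parts form a non-zero element of $\Gamma$. In particular $n\ge3$.

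Assume first that some $c\in\Gamma$ has exactly four non-zero coordinates. Then $c$ has height two, and each of the three partitions of its support into two pairs contains a heavy pair. Choose one in each partition. Two vectors $x(c,i,j)$ and $x(c,k,l)$ can be opposite only if $\{i,j\}$ and $\{k,l\}$ are complementary in the support, so we get three distinct edges. Together with the six edges joining the four corresponding vertices, they give nine edges in a three-dimensional subspace. For $n=3$ this is more than six. For $n=4$, Lemma \ref{hyperplane} gives at least $15$ edges in total. Both conclusions are contradictions.

Therefore $n=d=4$, and the non-zero elements of $\Gamma$ have no zero coordinate. Let $\mathcal B$ be the set of elements of height two. The other non-zero elements have height three and form the set $-\mathcal B$. So $|\Gamma|=2|\mathcal B|+1$ is odd, multiplication by $2$ is injective, and no coordinate equals $1/2$. Let $e(c)$ be the number of heavy pairs for $c\in\mathcal B$. The coefficients of $x(c,i,j)$ are congruent to $c$ modulo $\Z^5$, so these vectors are pairwise distinct even up to sign. Since $T$ has ten edges and there are at most $14$ in total, we get
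\begin{equation}\label{budget}
\sum_{c\in\mathcal B}e(c)\le4.
\end{equation}

For $c\in\mathcal B$, the height of $2c$ is $4$ minus the number of coordinates of $c$ larger than $1/2$. Thus $c$ is of one of the following two kinds.
\begin{enumerate}
\item[(a)] Two coordinates of $c$ are larger than $1/2$. Then $2c\in\mathcal B$ and $e(c)\ge1$.
\item[(b)] Only one coordinate of $c$, say $c_0$, is larger than $1/2$. Then
\[
-2c=(2-2c_0,\,1-2c_1,\dots,1-2c_4)\in\mathcal B.
\]
For $1\le j\le4$, the pair $\{0,j\}$ is heavy for $c$ if $c_0+c_j\ge1$, and it is heavy for $-2c$ if $c_0+c_j\le1$.
\end{enumerate}

\emph{Case $|\mathcal B|\ge3$.} Suppose that some $c$ is of kind (b). By \eqref{budget}, all the heavy pairs belong to $c$ or to $-2c$, so some $c'\in\mathcal B$ has $e(c')=0$. Now any element without heavy pairs is of kind (b), and its multiple by $-2$ has four heavy pairs. Hence exactly one element $c''$ has heavy pairs, and multiplication by $-2$ sends all of $\mathcal B\setminus\{c''\}$ to $c''$. This contradicts injectivity.

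So all the elements are of kind (a). Then $\mathcal B$ is closed under doubling and $|\mathcal B|\le4$. If $|\Gamma|=9$, we get $-c=8c\in\mathcal B$, which is absurd. If $|\Gamma|=7$, then $\mathcal B=\{c,2c,4c\}$. For every $i$, the $i$-th coordinates of these three elements are either $\frac17,\frac27,\frac47$ or $\frac37,\frac57,\frac67$. The three heights add up to six, so the second possibility occurs for some $i$. An element with a coordinate $\frac67$ has at least four heavy pairs, and the other two elements have at least one each. This contradicts \eqref{budget}.

\emph{Case $|\mathcal B|=2$.} Here $|\Gamma|=5$. Since $4c=-c$, the set $\mathcal B$ is not closed under doubling, so it contains an element $c$ of kind (b). Up to order, $c$ is $\frac15(3,2,2,2,1)$ or $\frac15(4,2,2,1,1)$. In both cases $c_0+c_j=1$ for some $j$. As $-2c\ne c$, we get $e(c)+e(-2c)\ge5$, again contradicting \eqref{budget}.

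\emph{Case $|\mathcal B|=1$.} Here $|\Gamma|=3$ and we may assume that $c=\frac13(2,1,1,1,1)$. Set $y_j=v_j-v_0$ and
\[
x_j=x(c,0,j)=\tfrac13(y_1+y_2+y_3+y_4)-y_j \qquad (1\le j\le4).
\]
The vectors $y_j$, $x_j$ and $y_j-y_k$ give $14$ edges, so there are no others. Let $\ell$ be the linear form with $\ell(y_j)=3$ for all $j$. Then $\ell(x_j)=1$ and $\ell(y_j-y_k)=0$. No sum of two elements of $\{1,3\}$ lies in $\{1,3\}$, so $\ell$ takes exactly two values on the vertices of a small $4$-simplex. Only four edges have $|\ell|=1$, and only four have $|\ell|=3$. Hence the simplex is a pyramid whose lateral edges are either the four $x_j$ or the four $y_j$.

Up to translation there are thus at most four small $4$-simplices, two for each choice. We have $|\det(y_1,\dots,y_4)|=3\det\Lambda$ and consequently $|\det(x_1,\dots,x_4)|=\det\Lambda$. So their total volume is at most $\frac{8}{24}\det\Lambda$, and their translates cannot cover $\R^4$. This contradicts Lemma \ref{degree}.
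\end{proof}

\section{A covering in dimension five}

In this section we work in $E=\{y\in\R^6\mid y_1+\dots+y_6=0\}$ with the lattice
\[
\Lambda=\{y\in E\cap\Z^6\mid y_1\equiv\dots\equiv y_6 \pmod 3\},
\]
which is similar to Coxeter's lattice $A_5^3$, see \cite{C}. Let $u_i\in E$ be the vector with $i$-th coordinate $5/2$ and all other coordinates $-1/2$. Then $u_i\pm u_j\in\Lambda$ for all $i,j$. For $0<\varepsilon<1/4$ we define the polytopes
\begin{align*}
V&=\{y\in E\mid |y_i+y_j|\le2,\ |y_i-y_j|\le3 \text{ for } i\ne j\},\\
K_\varepsilon&=\{y\in E\mid |y_i+y_j|\le2+2\varepsilon,\ |y_i-y_j|\le3+2\varepsilon \text{ for } i\ne j,\
-\tfrac52+\varepsilon\le y_i\le\tfrac52 \text{ for all } i\}.
\end{align*}
Note that $u_i\in V$ and that $|y_i|\le5/2$ on $V$.

\begin{proposition}\label{61}
The pair $(K_\varepsilon,\Lambda)$ is a lattice covering of $E$ with star number at most $61$. Moreover, $\vol(K_\varepsilon-K_\varepsilon)\le2^5(1+\varepsilon)^5\det\Lambda$.
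\end{proposition}

\begin{proof}
Let $y$ have minimal Euclidean norm in its class modulo $\Lambda$. Comparing $y$ with $y\pm(u_i+u_j)$ and $y\pm(u_i-u_j)$, we find that $y\in V$. If $y\notin K_\varepsilon$, then one of its coordinates, say $y_1$, is smaller than $-5/2+\varepsilon$. Set $z=y+u_1$, so that $0\le z_1<\varepsilon$. For $j\neq1$, the inequalities $y_1+y_j\ge-2$ and $y_j-y_1\le3$ become $-z_1\le z_j\le z_1$. Thus all the coordinates of $z$ are smaller than $\varepsilon$ in absolute value. They add up to zero, so $z_j\le0$ for some $j$. Then $u_j+z\in K_\varepsilon$, and $u_j+z=y+u_1+u_j$ is congruent to $y$. Hence $K_\varepsilon+\Lambda=E$.

A lattice point $y\in K_\varepsilon-K_\varepsilon$ has integer coordinates, so it satisfies
\begin{equation}\label{box}
|y_i|\le4 \text{ for all } i \qquad\text{and}\qquad |y_i+y_j|\le4 \text{ for } i\ne j.
\end{equation}
We list the points of $\Lambda$ with these properties. If the coordinates are divisible by $3$, they lie in $\{0,\pm3\}$ and each non-zero value occurs at most once. We get $0$ and the $30$ permutations of $(3,-3,0,0,0,0)$. If the coordinates are congruent to $2$, they lie in $\{-4,-1,2\}$. A coordinate $-4$ would force all the others to be $2$, and the sum would not be zero. So we get the $15$ permutations of $(2,2,-1,-1,-1,-1)$. The remaining points are the $15$ opposite ones, for a total of $61$.

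A lattice point in the interior of $2V$ satisfies \eqref{box}, and the $60$ non-zero points in our list lie on the boundary of $2V$. By Minkowski's convex body theorem, $\vol V\le\det\Lambda$. The last assertion follows from $K_\varepsilon-K_\varepsilon\subseteq2(1+\varepsilon)V$.
\end{proof}

\begin{theorem}\label{five}
For every $n\ge5$ we have $\st(n)\le2^{n+1}-3$. Therefore, the bound $2^{n+1}-1$ holds for all lattice coverings of $\R^n$ by convex bodies if and only if $n\le4$.
\end{theorem}

\begin{proof}
Choose $\varepsilon$ such that $2^n(1+\varepsilon)^5<2^n+1$. Passing from $K$ to $K\times[0,1]$ doubles the volume of the difference body. Hence we can apply Lemma \ref{bricks} $n-5$ times to the covering of Proposition \ref{61}. The resulting star number is at most $61+2^6+\dots+2^n=2^{n+1}-3$. The second assertion follows from Theorem \ref{low}.
\end{proof}

\begin{remark}\rm
All the coordinates of $2u_1$ are odd, so none of the $61$ points above lies in $2u_1+2\Lambda$. Thus $K_\varepsilon+\Lambda=E$, whereas the translates of $\frac12(K_\varepsilon-K_\varepsilon)$ miss the point $u_1$. The behaviour of the covering radius under Minkowski sums and difference bodies is the subject of the recent papers \cite{CFK,LWX}, whose results are not used here.
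\end{remark}

\section{Subcubes and exponentially small star numbers}

In the previous section we removed a single class modulo $2$. To remove almost all of them, we perturb the Voronoi cell of an orthogonal sum of $m$ large lattices. The covering property will be reduced to a statement about the cube $\{\pm1\}^m$, which we prove first.

For $a\in\R^m$ and $s\in\{\pm1\}^m$ we set
\[
F(k)=-\frac{k|k|}{2m},\qquad k(s)=\sum_{j=1}^ms_j,\qquad \Phi_a(s)=\sum_{j=1}^ma_js_j+F(k(s)).
\]
Both $F$ and $\Phi_a$ are odd. Since $F'(k)=-|k|/m$, the function $F$ is $1$-Lipschitz on $[-m,m]$. Its second derivative is $1/m$ for $k<0$ and $-1/m$ for $k>0$. For $g\in\R^m$ and $J\subseteq[m]=\{1,\dots,m\}$ we write $g(J)=\sum_{j\in J}g_j$.

\begin{definition}\rm
A \emph{subcube with free set} $J$ is a set $Q\subseteq\{\pm1\}^m$ obtained by prescribing the coordinates outside $J$. Its \emph{value} with respect to $a$ and $g$ is
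\[
\val(Q)=\min_{s\in Q}\Phi_a(s)+g(J)-g([m]\setminus J).
\]
\end{definition}

\begin{proposition}\label{cube}
If $m$ is large enough, there is $\eta\in(0,1]$ such that for all $a\in[-1,1]^m$ and $g\in[0,1]^m$ some subcube has value at least $\eta$.
\end{proposition}

\begin{proof}
The largest value of a subcube depends continuously on $(a,g)$, so it is enough to show that it is always positive. Suppose that no subcube has positive value, and set $\Phi=\Phi_a$ and $G=g([m])$. Our assumption says that
\begin{equation}\label{assumption}
\text{every subcube with free set $J$ contains a point $s$ with } \Phi(s)\le G-2g(J).
\end{equation}
Taking $J=\emptyset$ and $J=[m]$, and using that $\Phi$ is odd, we get $\max\Phi=G$. Now apply \eqref{assumption} to the subcube defined by $s_j=-1$ and change sign. We find that
\begin{equation}\label{single}
\text{for every $j$ there is $s$ with $s_j=1$ and } \Phi(s)\ge G-2g_j\ge G-2.
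\end{equation}

Among the points with $\Phi\ge G-2$, choose $s^*$ for which $k=k(s^*)$ is largest. Put $\lambda=F'(k)$ and $c_j=s^*_j(a_j+\lambda)$. If $s^U$ is obtained from $s^*$ by changing the signs in $U\subseteq[m]$, then
\[
\Phi(s^U)=\Phi(s^*)-2c(U)+R(U),\qquad\text{where } R(U)=F(k(s^U))-F(k)-\lambda(k(s^U)-k).
\]
Taylor's formula gives $|R(U)|\le2|U|^2/m$. Let $J\subseteq[m]$. By \eqref{assumption} there is $U\subseteq J$ with $\Phi(s^U)\le G-2g(J)$, and we also have $\Phi(s^{J\setminus U})\le G$. Adding these two inequalities and using $\Phi(s^*)\ge G-2$, we obtain that
\begin{equation}\label{key}
2(c-g)(J)\ge R(U)+R(J\setminus U)-4\qquad\text{for some } U\subseteq J.
\end{equation}

In particular, $(g-c)(J)\le3$ if $|J|\le\sqrt m$. Every subset of $[m]$ is a disjoint union of at most $2\sqrt m$ such sets, so $(g-c)(J)\le6\sqrt m$ for every $J$. On the other hand,
\[
c([m])=\Phi(s^*)-F(k)+\lambda k\le G-\frac{k|k|}{2m}.
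\]
Applying the previous estimate to the complement of $J$, we deduce that
\begin{equation}\label{euler}
(c-g)(J)\le-\frac{k|k|}{2m}+6\sqrt m\qquad\text{for every } J\subseteq[m].
\end{equation}
For $J=\emptyset$ this gives $k\le4m^{3/4}$.

Assume that $k\ge-m/4$ and let $J=\{j\mid s_j^*=1\}$, so that $|J|\ge3m/8$. For $U\subseteq J$ we have
\[
R(U)=\int_0^{2|U|}(2|U|-t)F''(k-t)\,dt\ge\frac{2|U|^2}{m}-4\max(k,0)\ge\frac{2|U|^2}{m}-16m^{3/4}.
\]
Since $2|U|^2+2|J\setminus U|^2\ge|J|^2$, inequalities \eqref{key} and \eqref{euler} give
\[
\frac{9m}{64}-32m^{3/4}-4\le2(c-g)(J)\le\frac m{16}+12\sqrt m,
\]
which is false for large $m$.

Assume now that $k<-m/4$. We claim that $c_j\le g_j$ whenever $s_j^*=-1$. Take $s$ as in \eqref{single}, and let $s'$ be obtained from $s$ by changing the $j$-th sign. By the choice of $s^*$ we have $k(s)\le k<0$. Since $F'\le\lambda$ on $(-\infty,k]$, it follows that
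\[
G\ge\Phi(s')\ge\Phi(s)-2a_j-2\lambda\ge G-2g_j+2c_j,
\]
and the claim is proved. Let $J$ consist of $\lfloor m/8\rfloor$ indices with $s_j^*=-1$. For $U\subseteq J$ we have $k(s^U)=k+2|U|<0$, and so $R(U)=2|U|^2/m$. Then \eqref{key} and the claim give $0\ge|J|^2/m-4$, which is also false for large $m$.
\end{proof}

The next lemma produces the numbers $a_j$ and $g_j$ from the lattice points near a given point.

\begin{lemma}\label{options}
Let $P$ be a finite non-empty set, let $u\colon P\to\R$ and $p\colon P\to[0,2]$, and let $0<\delta<1$. Then there are $a\in[-1,1]$, $g\in[0,1]$ and elements $z_{1},z_{-1},z_0\in P$, on which $u\ge\max u-2$, with the following property. If $\tau\in\{1,-1,0\}$, $s\in\{\pm1\}$ and $z\in P$ satisfy $|p(z)-p(z_\tau)-s|\le\delta$, then
\[
u(z_\tau)-u(z)\ge
\begin{cases}
\tau a-g+|s-\tau|-5\delta&\text{if }\tau=\pm1,\\
sa+g-5\delta&\text{if }\tau=0.
\end{cases}
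\]
\end{lemma}

\begin{proof}
For $\lambda\in[-1,1]$ we call $y\in P$ $\lambda$-optimal if it maximizes $u+\lambda p$. In this case $u(y)\ge\max u-2$ and
\begin{equation}\label{optimal}
u(y)-u(z)\ge\lambda(p(z)-p(y))\qquad\text{for every } z\in P.
\end{equation}
It follows that $p(y)\le p(y')$ if $y$ is $\lambda$-optimal, $y'$ is $\lambda'$-optimal and $\lambda<\lambda'$.

We say that $y$ is left if $p(y)<1-\delta$ and right if $p(y)>1+\delta$. Let $\lambda_L$ be the largest $\lambda\in[-1,1]$ for which some left element is $\lambda$-optimal, or $-1$ if there is none. Let $\lambda_R$ be the smallest $\lambda\in[-1,1]$ for which some right element is $\lambda$-optimal, or $1$ if there is none. Then $\lambda_L\le\lambda_R$, and we define $a$ and $g$ by $a-g=\lambda_L$ and $a+g=\lambda_R$.

If there is a left $\lambda_L$-optimal element, we take it as $z_1$. Since $p\ge0$, only $s=1$ can occur, and \eqref{optimal} gives $u(z_1)-u(z)\ge\lambda_L-\delta$. Otherwise $\lambda_L=-1$, and we take any $(-1)$-optimal element. Then \eqref{optimal} gives $u(z_1)-u(z)\ge-s-\delta=\lambda_L+|s-1|-\delta$. The element $z_{-1}$ is chosen in the symmetric way, using $\lambda_R$ and the right elements.

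If $\lambda_L=\lambda_R$, any $\lambda_L$-optimal element can be taken as $z_0$. Otherwise, choose a $\lambda$-optimal element $y_\lambda$ for each $\lambda\in(\lambda_L,\lambda_R)$ and let $z_0$ be one of them. These elements are neither left nor right, so $|p(y_\lambda)-p(z_0)|\le2\delta$. By \eqref{optimal},
\[
u(z_0)-u(y_\lambda)\ge-2\delta\qquad\text{and}\qquad u(y_\lambda)-u(z)\ge\lambda s-3\delta.
\]
We add these inequalities and let $\lambda$ tend to $\lambda_R$ if $s=1$ and to $\lambda_L$ if $s=-1$.
\end{proof}

We now describe the building block, which is the lattice $A_{N-1}^*$ up to scaling, see \cite{CS}. For $S\subseteq[N]$ let $\one_S\in\R^N$ be its indicator vector. Let $E_0=\R^N/\R\one_{[N]}$, with the inner product
\[
\langle x,y\rangle=\sum_{i<j}(x_i-x_j)(y_i-y_j),
\]
and let $\Lambda_0$ be the image of $\Z^N$ in $E_0$. Let $W\subseteq\Lambda_0$ be the set of the classes of the vectors $\one_S$. Note that $W=-W$ and $|W|<2^N$. We set
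\[
K_0=\{x\in E_0\mid 2\langle x,w\rangle\le|w|^2+\tfrac12\text{ for every } w\in W\}.
\]

\begin{lemma}\label{block}
The following statements hold:
\begin{enumerate}
\item $(K_0-K_0)\cap\Lambda_0\subseteq W$;
\item if $x\in E_0$, $z\in\Lambda_0$ and $|x-z|^2\le\operatorname{dist}(x,\Lambda_0)^2+\frac12$, then $x-z\in K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v\in(K_0-K_0)\cap\Lambda_0$. For $w\in W$ we have $\langle v,w\rangle\le|w|^2+\frac12$, and hence $\langle v,w\rangle\le|w|^2$ by integrality. Let $S$ be the set of indices where $v$ attains its maximum. For $w=\one_S$ the inequality reads
\[
\sum_{i\in S,\ j\notin S}(v_i-v_j)\le|S|(N-|S|).
\]
Each summand is at least $1$, so all of them are equal to $1$ and $v=\one_S$ in $E_0$.

(2) It is enough to expand the inequality $|x-z-w|^2\ge|x-z|^2-\frac12$ for $w\in W$.
\end{proof}

\begin{theorem}\label{exponential}
There is a constant $c<2$ such that $\st(n)\le c^n$ for all sufficiently large $n$.
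\end{theorem}

\begin{proof}
Fix $m$ and $\eta$ as in Proposition \ref{cube}, set $\delta=\eta/(10m)$, and let $N\ge2$. Consider the linear form
\[
p(x)=\frac2N\sum_{i=1}^N(x_i-x_N)
\]
on $E_0$. We have $p(\one_S)=2|S|/N$ if $N\notin S$, and $p(\one_S)=2|S|/N-2$ otherwise. In particular $|p|<2$ on $W$. Let $W'$ be the set of $w\in W$ such that $\big||p(w)|-1\big|\le\delta$. Then $W'=-W'$, and $\one_S\in W'$ if and only if $\big||S|-N/2\big|\le\delta N/2$. By Hoeffding's inequality \cite{H},
\begin{equation}\label{tail}
|W\setminus W'|\le2^{N+1}e^{-\delta^2N/2}.
\end{equation}

Let $E=E_0^m$ and $\Lambda=\Lambda_0^m$ be the orthogonal sums. For $v=(v_1,\dots,v_m)\in(W')^m$ we set
\[
B(v)=F\Big(\sum_{j=1}^m\sgn p(v_j)\Big).
\]
Then $B(-v)=-B(v)$ and $|B(v)|\le m/2$. We define the polytope
\[
K=\Big\{x\in K_0^m\ \Big|\ 6m\big(|v|^2-2\langle x,v\rangle\big)+B(v)\ge\frac\eta2\text{ for every } v\in(W')^m\Big\}.
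\]

We first count the lattice points of $K-K$. Let $x,x'\in K$ and $v\in(W')^m$. Adding the inequality for $x$ and $v$ to the inequality for $x'$ and $-v$, we get $12m(|v|^2-\langle x-x',v\rangle)\ge\eta$. Hence $x-x'\ne v$. By Lemma \ref{block}(1), the set $(K-K)\cap\Lambda$ is contained in $W^m\setminus(W')^m$, and \eqref{tail} gives
\begin{equation}\label{count}
|(K-K)\cap\Lambda|\le2m\cdot2^{mN}e^{-\delta^2N/2}.
\end{equation}

We now prove that $K+\Lambda=E$. Let $x=(x_1,\dots,x_m)\in E$. For every $j$ define
\[
u_j(z)=-6m|x_j-z|^2\quad(z\in\Lambda_0),\qquad P_j=\{z\in\Lambda_0\mid u_j(z)\ge\max u_j-3m\}.
\]
By Lemma \ref{block}, we have $x_j-z\in K_0$ for $z\in P_j$, and therefore $P_j-P_j\subseteq W$. So $p$ maps $P_j$ into an interval of length $2$. After adding a constant to $p$, we can apply Lemma \ref{options} to $P_j$, $u_j$ and $p$. We obtain numbers $a_j$, $g_j$ and elements $z_{j,\tau}\in P_j$.

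By Proposition \ref{cube} there is a subcube $Q$ with value at least $\eta$ with respect to these $a$ and $g$. Let $J$ be its free set. Set $\tau_j=0$ if $j\in J$, and let $\tau_j$ be the prescribed sign otherwise. Define $z=(z_1,\dots,z_m)\in\Lambda$ by $z_j=z_{j,\tau_j}$. We claim that $x-z\in K$. We already know that $x-z\in K_0^m$. The remaining conditions can be written as
\begin{equation}\label{goal}
\sum_{j=1}^m\big(u_j(z_j)-u_j(z_j+v_j)\big)+B(v)\ge\frac\eta2\qquad\text{for every } v\in(W')^m.
\end{equation}

Each term of the sum is at least $-2$, and it is at least $3m-2$ if $z_j+v_j\notin P_j$. If this happens for some $j$, the left-hand side of \eqref{goal} is at least $3m-2m-m/2\ge\eta/2$.

So assume that $z_j+v_j\in P_j$ for all $j$, and let $s_j=\sgn p(v_j)$. Let $\tilde s\in Q$ be the point which agrees with $s$ on $J$. Since $F$ is $1$-Lipschitz on $[-m,m]$,
\[
B(v)\ge F(k(\tilde s))-\sum_{j\notin J}|s_j-\tau_j|.
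\]
Since $|p(v_j)-s_j|\le\delta$, Lemma \ref{options} shows that the left-hand side of \eqref{goal} is at least
\[
\Phi_a(\tilde s)+g(J)-g([m]\setminus J)-5\delta m\ \ge\ \val(Q)-\frac\eta2\ \ge\ \frac\eta2 .
\]
This proves the claim. Hence $K+\Lambda=E$. In particular $K$ has non-empty interior, and $(K,\Lambda)$ is a lattice covering in dimension $m(N-1)$.

Finally, write $n=m(N-1)+r$ with $0\le r<m$, so that $N>n/m$. The covering $(K\times[0,1]^r,\Lambda\times\Z^r)$ has star number $3^r\st(K,\Lambda)$. By \eqref{count},
\[
\st(n)\le2m\cdot6^m\cdot\big(2e^{-\delta^2/(2m)}\big)^n.
\]
Since $m$ and $\delta$ do not depend on $n$, any $c$ with $2e^{-\delta^2/(2m)}<c<2$ has the required property.
\end{proof}

\section{Further questions}

The constant in Theorem \ref{exponential} depends on the number $\eta$ of Proposition \ref{cube}, which we obtained by compactness. We have not estimated it, and we have no reason to think that our construction is close to optimal.

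\begin{question}
Does $\st(n)^{1/n}$ converge? If so, what is its limit?
\end{question}

In dimension five our example saves a single edge, and the method of Section 2 does not seem to give a matching lower bound.

\begin{question}
Is $\st(5)=61$?
\end{question}

The polytopes in Sections 3 and 4 are perturbations of centrally symmetric ones. At the opposite extreme there are the simplices, which have the largest difference body among the convex bodies of given volume.

\begin{question}
Is there a lattice covering of $\R^n$ by a simplex with star number smaller than $2^{n+1}-1$?
\end{question}

\end{document}
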